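# A direct proof that twisted vectorial bundles model twisted K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomi proved that finite-dimensional approximation identifies the twisted K-group of a CW complex with the group of homotopy classes of twisted vectorial bundles. We prove this by writing down the inverse map. A partition of unity turns a vectorial bundle into an operator that is idempotent at low energy, and the unilateral shift turns that operator into a Fredholm family. The proof uses no cohomology theory, no Bott periodicity and no untwisted case. It works over every paracompact Hausdorff space.

## 1. Introduction

**Previous results.** Vectorial bundles are due to Furuta [F], who proved that their homotopy classes give $K(X)$ for compact $X$. Gomi introduced the version twisted by a principal $PU(H)$-bundle $P$. He proved that finite-dimensional approximation
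$$\alpha:K_P^{-n}(X)\longrightarrow KF_P^{-n}(X)\qquad(n\ge 0)$$
is an isomorphism for every CW complex $X$ [G2]. The result was announced for compact manifolds in [G1] and extended to Clifford-algebra actions in [G3]. In [G2], another finite-dimensional model is credited to Henriques.

The only proof I know is that of [G2]. It has four parts:

1. excision and long exact sequences for $KF$;
2. compatibility of $\alpha$ with Bott periodicity in twisted K-theory;
3. the untwisted case, deduced from the Atiyah–Jänich theorem and Furuta's theorem;
4. induction over cells with the five lemma, followed by a telescope argument.

**What is new.** We replace all four parts by one explicit construction, which also gives a stronger statement.

**Theorem.** *Let $X$ be a paracompact Hausdorff space, $Y\subset X$ a closed subset, and $P\to X$ a principal $PU(H)$-bundle. Then*
$$\alpha:K_P(X,Y)\longrightarrow KF_P(X,Y)$$
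*is a natural isomorphism. Moreover, after its cover is refined, every $P$-twisted vectorial bundle is isomorphic, and not merely homotopic, to a finite-dimensional approximation of a Fredholm family.*

If $X$ is a CW complex, then $X\times I^n$ is paracompact Hausdorff. So Gomi's theorem is the case of the pair $(X\times I^n,\,X\times\partial I^n)$.

**Sources of the ideas.** Step 1 in §4 imitates Swan's presentation of a vector bundle as the image of an idempotent $q$ [S]. Step 2 uses the operator $1-q+qS^*$, where $S$ is the shift. For an exact idempotent this is a familiar Toeplitz operator [A], and a form of the telescope that splits idempotents [BN]. Uniqueness follows from the usual mapping cone. A finite-rank relative of that argument is due to Furuta (see [G2, Appendix]).

Besides elementary spectral theory and partitions of unity, the proof uses two standard facts about a paracompact Hausdorff space $X$.

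**(T1)** The group $U(H)$ is contractible in the strong topology ([DD], or [AS, Appendix 2]). A fibre bundle over $X$ with contractible fibre has a section, unique up to homotopy of sections [D, §3].

**(T2)** Given an open cover of $X$, there is a locally finite open cover $U_1,U_2,\dots$ in which each $U_n$ is a disjoint union of open subsets of members of the given cover [MS, proof of Lemma 5.9].

Fact (T1) is used only in Lemma 1, which recalls the addition on $K_P$.

## 2. Definitions

This section recalls the objects of [AS] and [G2]. Throughout, $H$ is a separable infinite-dimensional Hilbert space. The group $U(H)$ has the compact-open topology, which on bounded sets of operators is the strong topology. We write $\bar g$ for the image of $g$ in $PU(H)$. Maps to $PU(H)$ lift locally to $U(H)$: fix the phase of a nonzero matrix entry.

### Maps and intertwiners

Over an open set $U\subset X$ we consider $\mathbb Z_2$-graded Hilbert bundles that are either products or of finite rank. A *map* between them is a locally bounded family $T$ of linear operators such that $T$ and $T^*$ are strongly continuous. We call it *compact* if it is a **norm-continuous** family of compact operators.

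Compact maps form an ideal, which contains every map to or from a finite-rank bundle. Suppose that $T$ is a self-adjoint map and that $F_x\in C_b(\mathbb R)$ depends continuously on $x$ in the supremum norm. Then $F(T)$ is a map, by polynomial approximation. It is compact if $T$ is compact and $F(0)=0$.

Let $h,h'$ be odd self-adjoint maps on $E,E'$. An *intertwiner* $\phi:(E,h)\to(E',h')$ is an even map with $\phi h=h'\phi$. For two intertwiners we write
$$\phi\approx\psi$$
if every point has a neighbourhood on which, for some constant $\mu>0$, they agree on the spectral subspace of $h$ for $(-\mu,\mu)$. Intertwiners preserve spectral subspaces, so $\approx$ respects composition. It also respects sums formed with a partition of unity, and it implies equality on $\ker h$.

Write $E^{\rm op}$ for $E$ with the opposite grading. The *cone* of an intertwiner $\phi$ is the following odd self-adjoint map on $E\oplus E'^{\,\rm op}$:
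$$
C(\phi)=\begin{pmatrix}h&\phi^*\\ \phi&-h'\end{pmatrix},
\qquad
C(\phi)^2=(h^2+\phi^*\phi)\oplus(h'^2+\phi\phi^*).\tag{1}
$$

### Twisted K-theory

We use graded Hilbert spaces $W=H\otimes(M^0\oplus M^1)$, where $M^0,M^1$ are nonzero and separable. The group $U(H)$ acts on the first factor. An example is $\hat H=H\oplus H$.

An *operator* $T:W\to W'$ over $X$ is a section of the bundle associated with $P$ by conjugation. That is, each local section $s_a$ of $P$ gives a map $T_a$, and $T_a=gT_bg^{-1}$ wherever $s_a\bar g=s_b$. A map written using one local section and multiplied by a function supported in its domain extends by zero to an operator over $X$.

A *Fredholm family* is an odd self-adjoint operator $A$ with $A^2-1$ compact. It is *admissible* if it is invertible at every point of $Y$. The group $K_P(X,Y)$ consists of the homotopy classes of admissible Fredholm families on $\hat H$.

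**Lemma 1** (standard). *There is an even unitary operator $W\to\hat H$ over $X$, unique up to homotopy. Hence an admissible family $A$ on any $W$ has a class $[A]\in K_P(X,Y)$, and $[A]+[A']=[A\oplus A']$ is a commutative and associative addition. An everywhere invertible Fredholm family represents a neutral element.*

*Proof.* Even unitary operators are the sections of a bundle with fibre $U(H)\times U(H)$, so (T1) gives the first two assertions.

Let $C$ be an invertible family on $\hat H$. The homotopy $C(C^2)^{-t/2}$ deforms it to $\left(\begin{smallmatrix}0&w^*\\ w&0\end{smallmatrix}\right)$ with $w$ unitary. Conjugation by $w\oplus1$ turns this into $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So all invertible families have the same class.

To see that this class is neutral, represent a given class by a family $A$ on $\hat H\otimes L^2[0,1]$. As in [DD], let $V_t$ be the rescaling isometry of $L^2[0,1]$ onto its subspace $L^2[0,t]$. Then
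$$V_tAV_t^*+\sigma\otimes(1-V_tV_t^*),\qquad \tfrac12\le t\le 1,$$
is an admissible homotopy between $A$ and a unitary conjugate of $A\oplus(\sigma\otimes 1)$. ∎

### Twisted vectorial bundles

A *$P$-twisted vectorial bundle* $\mathbb E$ consists of the following data.

- *Charts* $(U_a,s_a,E_a,h_a)$. The $U_a$ form an open cover of $X$, and $s_a$ is a section of $P$ over $U_a$. The bundle $E_a\to U_a$ is graded, Hermitian and of finite rank, and $h_a$ is an odd self-adjoint map on it.
- *Transition pairs* $(g_{ab},\phi_{ab})$ over $U_a\cap U_b$. Here $g_{ab}$ is a continuous $U(H)$-valued function with $s_a\bar g_{ab}=s_b$, and $\phi_{ab}:(E_b,h_b)\to(E_a,h_a)$ is an intertwiner, not necessarily unitary.

A transition pair matters only up to a common $U(1)$-valued factor, so we normalize $g_{aa}=1$ and $g_{ba}=g_{ab}^{-1}$. The scalar $z_{abc}=g_{ab}g_{bc}g_{ca}$ is then invariant under cyclic permutation of its indices. The axioms are
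$$\phi_{aa}\approx1,\qquad \phi_{ab}\phi_{bc}\approx z_{abc}\,\phi_{ac}.\tag{2}$$
In particular $\phi_{ab}\phi_{ba}\approx1$.

Two vectorial bundles are *isomorphic* if their union can be made into one vectorial bundle by supplying the missing transition pairs. These pairs are the components of the isomorphism and of its inverse. For example, refining the cover gives an isomorphic bundle.

Call $\mathbb E$ *admissible* if every $h_a$ is invertible over $Y\cap U_a$. For both bundles and Fredholm families the non-invertible locus is closed, so admissibility is the support condition of [G2].

The group $KF_P(X,Y)$ consists of admissible bundles modulo the equivalence relation generated by isomorphism and homotopy. A homotopy is an admissible bundle over $(X\times I,Y\times I)$. Addition is the direct sum of bundles with the same $U_a,s_a,g_{ab}$.

### The map $\alpha$

Let $A$ be a Fredholm family on $\hat H$. Choose a cover with sections $s_a$, lifts $g_{ab}$, and numbers $\mu_a\in(0,1)$ lying outside the spectrum of $A^2$ throughout $U_a$. The numbers exist locally because $A^2-1$ is compact. The lifts exist after refinement, as in the construction of the Dixmier–Douady class.

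The spectral projection of $A_a^2$ for $[0,\mu_a)$ is norm-continuous and of finite rank, so its range is a vector bundle $E_a$. Let $i_a$ be the inclusion of $E_a$ and $r_a$ the orthogonal projection onto it. Put
$$h_a=A_a|_{E_a},\qquad \phi_{ab}=r_ag_{ab}i_b.$$
Since $i_ar_a\approx1$, these data satisfy (2). The resulting vectorial bundle is an *approximation* of $A$, and $\alpha[A]$ is its class. We will also recover the fact that $\alpha$ is well defined.

## 3. Retracts and realizations

**Definition.** Let $T$ be an odd self-adjoint operator on $W$ over $X$. A vectorial bundle $\mathbb E$ is a *retract* of $T$ if over each $U_a$ there are intertwiners
$$i_a:(E_a,h_a)\to(W,T_a),\qquad r_a:(W,T_a)\to(E_a,h_a)$$
such that
$$r_ai_a\approx1,\qquad g_{ab}i_b\approx i_a\phi_{ab},\qquad r_ag_{ab}\approx\phi_{ab}r_b.\tag{3}$$
If in addition $T$ is a Fredholm family and $i_ar_a\approx1$, we say that $T$ *realizes* $\mathbb E$.

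A Fredholm family realizes each of its approximations. Realization is preserved by pull-back, direct sum, refinement of the cover, and conjugation by even unitary operators. It identifies $\ker h_a$ with $\ker T_a$, so $T$ is admissible exactly when $\mathbb E$ is.

**Lemma 2** (gluing). *Let $\mathbb E$ be a retract of $T$ through $(i_a,r_a)$ and of $T'$ through $(i'_a,r'_a)$. Then there is a compact intertwiner $u$ from $T$ to $T'$, defined over all of $X$ and of finite rank at each point, such that $u_a\approx i'_ar_a$ for every $a$.*

*Proof.* Take a locally finite partition of unity $(\lambda_b)$ subordinate to $(U_b)$. Put $u=\sum_b\lambda_b\,i'_br_b$, where the $b$-th term is written using $s_b$. Each term factors through a finite-rank bundle. By (3),
$$u_a=\sum_b\lambda_b\,g_{ab}i'_br_bg_{ba}\approx\sum_b\lambda_b\,i'_a\phi_{ab}\phi_{ba}r_a\approx i'_ar_a.\qquad∎$$

## 4. Existence

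**Proposition 3.** *Every $P$-twisted vectorial bundle $\mathbb E$ is realized by a Fredholm family on $\hat H$.*

*Proof.* **Step 1: $\mathbb E$ is a retract of a compact operator.**

Apply (T2) to a refinement of $(U_a)$ on which the $E_a$ are trivial. Each resulting set $U_n$ becomes a chart by restricting the given data piece by piece. Add these charts to $\mathbb E$. It suffices to realize the enlarged bundle.

Let $G=\bigoplus_{n\ge1}\hat H$. Choose even isometric embeddings $j_n:E_n\to U_n\times G$ with image in the $n$-th summand. Choose continuous real functions $\rho_n,\chi_n$ supported in $U_n$ with $\sum\rho_n^2=1$ and $\chi_n\rho_n=\rho_n$. Over each $U_a$ put
$$
k_a=\sum_n\chi_n\,g_{an}\,j_nh_nj_n^*\,g_{na},\qquad
i_a=\sum_n\rho_n\,g_{an}\,j_n\,\phi_{na},\qquad
r_a=\sum_n\rho_n\,\phi_{an}\,j_n^*\,g_{na}.
$$
The sums are locally finite. The $k_a$ define a compact odd self-adjoint operator $k$ on $G$ over $X$.

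Since $U(H)$ preserves the summands of $G$, the products $k_ai_a$, $r_ak_a$ and $r_ai_a$ have no cross terms. Thus
$$k_ai_a=i_ah_a,\qquad r_ak_a=h_ar_a,\qquad r_ai_a=\sum_n\rho_n^2\,\phi_{an}\phi_{na}\approx1 .$$
By (2) and $z_{abn}=z_{nab}$,
$$
g_{ab}i_b=\sum_n\rho_nz_{abn}\,g_{an}j_n\phi_{nb}\approx i_a\phi_{ab},\qquad
r_ag_{ab}=\sum_n\rho_nz_{nab}\,\phi_{an}j_n^*g_{nb}\approx\phi_{ab}r_b .
$$
So $\mathbb E$ is a retract of $k$.

Lemma 2 gives an even compact operator $q$ that commutes with $k$ and satisfies $q_a\approx i_ar_a$. Hence $q^2\approx q$ and $q_ai_a\approx i_a$.

Choose a continuous function $\delta:X\to(0,1]$ such that at every point
$$\delta\,(1+2\|q\|)\le1\qquad\text{and}\qquad q^2=q\ \text{ on }L,$$
where $L$ is the spectral subspace of $k$ for $(-\delta,\delta)$. Near each point a small constant will do, and both conditions persist when $\delta$ decreases. So a partition of unity combines these constants into such a function.

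**Step 2: isolate the image of $q$.**

Let $S$ be the shift $e_m\mapsto e_{m+1}$ on $\ell^2$, with basis $e_0,e_1,\dots$. The operator
$$D=(1-q)\otimes1+q\otimes S^*$$
on $G\otimes\ell^2$ commutes with $k\otimes1$. Form its cone
$$B=\begin{pmatrix}k\otimes1&D^*\\ D&-k\otimes1\end{pmatrix}\qquad\text{on }W=(G\otimes\ell^2)\oplus(G\otimes\ell^2)^{\rm op}.$$
Let $\iota:G\to W$ be the isometry $v\mapsto(v\otimes e_0,\,0)$.

*Claim. At each point of $X$, the spectral subspace of $B$ for $(-\delta,\delta)$ is $\iota(qL)$, and $B\iota=\iota k$ on $qL$.*

Since $q$ and $q^*$ commute with $k$, the splitting $G=L\oplus L^\perp$ induces a splitting of $B$. On the part built from $L^\perp$, formula (1) gives $B^2\ge\delta^2$.

On $L$ the operator $q$ is idempotent. So on $L\otimes\ell^2$ the operator $R=(1-q)\otimes1+q\otimes S$ satisfies
$$DR=1,\qquad RD=1-q\otimes(1-SS^*),\qquad\|R\|\le1/\delta .$$
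It follows that the kernel of $D$ on $L\otimes\ell^2$ is $qL\otimes e_0$. For $\xi,\eta\in L\otimes\ell^2$ with $\xi\perp\ker D$, we have $RD\xi-\xi\in\ker D$, and so
$$\|\xi\|\le\|RD\xi\|\le\|D\xi\|/\delta,\qquad\|\eta\|=\|R^*D^*\eta\|\le\|D^*\eta\|/\delta .$$
By (1), therefore, $B^2\ge\delta^2$ on the whole orthogonal complement of $\iota(qL)$.

Finally, $qL$ is a finite-dimensional $k$-invariant subspace of $L$. On it $B\iota=\iota k$, because $D$ kills $qL\otimes e_0$. This proves the claim.

**Step 3: normalize $B$.**

Put $p=\min(qq^*,1)$. This is a compact even operator that commutes with $k$. On $L$ it is the orthogonal projection onto $qL$. Indeed, $qq^*$ vanishes on $L\ominus qL$, and $qq^*\ge1$ on $qL$ because $\|v\|^2=\langle v,q^*v\rangle\le\|v\|\,\|q^*v\|$ for $v\in qL$. The claim therefore gives
$$F(B)=\iota\,F(k)\,p\,\iota^*\qquad\text{for continuous }F\text{ vanishing outside }(-\delta,\delta).\tag{4}$$

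Fix a continuous even function $\theta_0:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Put
$$\theta(t)=\theta_0(t/\delta),\qquad f(t)=\theta(t)\,t+(1-\theta(t))\operatorname{sign}t .$$
These functions depend continuously on the point of $X$ in the supremum norm. Define
$$A=f(B),\qquad J=\theta(2B)\,\iota=\iota\,\theta(2k)\,p .$$

The operator $A$ is odd and self-adjoint. Formula (4) with $F=1-f^2$ shows that $1-A^2$ is compact, norm continuity included, because $p$ is compact. So $A$ is a Fredholm family.

We have $f(t)=t$ for $|t|\le\delta/2$, and $|f(t)|\ge\delta/2$ elsewhere. Formula (4) with $F(t)=f(t)\theta(2t)=t\,\theta(2t)$ gives $AJ=Jk$. So $J$ and $J^*$ are intertwiners.

Let $L'$ be the spectral subspace of $k$ for $(-\delta/4,\delta/4)$. By the claim, the corresponding spectral subspace of $A$ is $\iota(qL')$. For $v\in qL'$ we have $qv=v$, $Jv=\iota v$ and $J^*\iota v=v$. Hence
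$$J^*Jq\approx q,\qquad JqJ^*\approx1 .$$

Put $i'_a=J_ai_a$ and $r'_a=r_aJ_a^*$. These inherit the last two relations of (3), since $J$ is an operator over $X$. Dropping the subscript $a$, we also have
$$r'i'\approx rJ^*Jq\,i\approx rq\,i\approx1,\qquad i'r'=J\,ir\,J^*\approx JqJ^*\approx1 .$$
So $A$ realizes $\mathbb E$. Conjugating by the unitary of Lemma 1 moves $A$ to $\hat H$. ∎

## 5. Uniqueness

**Proposition 4.**

(a) *If admissible families $A$ and $A'$ realize the same bundle, then $[A]=[A']$.*

(b) *If one family realizes both $\mathbb E$ and $\mathbb E'$, then these bundles have isomorphic refinements.*

*Proof.* (a) Let $u$ be the intertwiner from $A$ to $A'$ given by Lemma 2. Since $u_a\approx i'_ar_a$, it restricts at each point to an isomorphism $\ker A\to\ker A'$. The intertwiner $u^*$ restricts to the adjoint isomorphism.

By (1), the cones $C(tu)$ for $0\le t\le1$ form an admissible homotopy of Fredholm families, and
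$$\ker C(u)=(\ker A\cap\ker u)\oplus(\ker A'\cap\ker u^*)=0 .$$
So $C(u)$ is invertible.

Let $c$ be the class of $-A'$ with the opposite grading. Then $[A]+c=[C(0)]=[C(u)]=0$ by Lemma 1. The same argument with $A'$ in place of $A$ gives $[A']+c=0$. Hence $[A]=[A]+c+[A']=[A']$.

(b) Refine both bundles to one cover, so fine that on each member the transition function between the two chosen sections of $P$ lifts to $U(H)$. Composing with the given lifts, we obtain a lift $g_{ab}$ for every chart $a$ of $\mathbb E$ and every chart $b$ of $\mathbb E'$. Put $g_{ba}=g_{ab}^{-1}$.

For charts $a,b$ of different bundles, define $\phi_{ab}=r_ag_{ab}i_b$. For charts of the same bundle, $\phi_{ab}\approx r_ag_{ab}i_b$ holds by (3). Since $i_br_b\approx1$, any three charts satisfy
$$\phi_{ab}\phi_{bc}\approx r_ag_{ab}g_{bc}i_c\approx z_{abc}\,\phi_{ac}.$$
So the union is a vectorial bundle. ∎

## 6. Proof of the theorem

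By Proposition 4(b), all approximations of an admissible family have the same class. An approximation of a homotopy of families is a homotopy of bundles. So $\alpha$ is well defined. It is additive and natural by Proposition 4(b), because realization is preserved by direct sums and pull-backs.

For an admissible bundle $\mathbb E$, put $\beta(\mathbb E)=[A]$, where $A$ is any family on $\hat H$ realizing $\mathbb E$. Such a family exists by Proposition 3, and its class is unique by Proposition 4(a).

- If $\mathbb E$ and $\mathbb E'$ are isomorphic, a family realizing their union realizes both.
- If $\mathbb E$ and $\mathbb E'$ are the ends of a homotopy, apply Proposition 3 over the paracompact Hausdorff space $X\times I$. This gives an admissible homotopy of families whose ends realize $\mathbb E$ and $\mathbb E'$.

Thus $\beta$ defines a map $KF_P(X,Y)\to K_P(X,Y)$.

A family realizes its own approximations, so $\beta\alpha=\mathrm{id}$. If $A$ realizes $\mathbb E$, then by Proposition 4(b) a refinement of $\mathbb E$ is isomorphic to a refinement of an approximation of $A$, which is again an approximation of $A$. This gives $\alpha\beta=\mathrm{id}$ and the last assertion of the theorem. ∎
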